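\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Maximal operators on homogeneous manifolds]{Critical exponents of maximal operators on homogeneous Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the centered Hardy--Littlewood maximal operator $\MM$ of a homogeneous Riemannian manifold can have a critical exponent strictly between $1$ and $\infty$. For each $n \geq 3$ we construct a solvable Lie group of dimension $2n+1$ with a left-invariant metric, covering a closed manifold, on which $\MM$ is bounded on $L^p$ if and only if $p > n/(n-1)$. At the critical exponent $\MM$ maps $L^{p,q}$ to $L^{p,\infty}$ if and only if $q=1$. An arbitrarily small left-invariant change of the metric makes $\MM$ unbounded on $L^p$ for every finite $p$.
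\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The Hardy--Littlewood maximal theorem holds on every doubling metric measure space: the centered maximal operator $\MM$ is of weak type $(1,1)$ and is bounded on $L^p$ for all $p>1$. Without doubling, the admissible range of $p$ depends on the space, and one would like to know which geometric features determine it.

One line of research exhibits spaces on which this range is unusual. H.-Q.~Li \cite{Li1, Li2} used cusps to make $\MM$ bounded on $L^p$ exactly for $p$ above a prescribed $p_0 \in (1,\infty)$. Meda, Pigola, Setti, and Veronelli \cite{MPSV} studied the range of $p$ on manifolds of bounded geometry. Kosz \cite{Ko} showed that the behavior at a fixed exponent can be just as delicate on the scale of Lorentz spaces. For instance, $\MM$ may send $L^{p_0,1}$, but not a given larger space $L^{p_0,q_0}$, to $L^{p_0,\infty}$. These pathologies come from a lack of homogeneity, since balls of one radius look very different at different points.

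A second line of research concerns homogeneous spaces. The weak type $(1,1)$ inequality holds on Lie groups of polynomial growth, on noncompact symmetric spaces (Str\"omberg \cite{Str}), on harmonic $AN$ groups (Anker, Damek, and Yacoub \cite{ADY}), and on hyperbolic groups (Fujiwara and Nevo \cite{FN}). Gaudry, Giulini, Hulanicki, and Mantero \cite{GGHM} raised the corresponding question for Riemannian balls in solvable Lie groups. Recently Fujiwara \cite{Fu} proved that on the group Sol, with any left-invariant metric, $\MM$ is not of weak type $(p,p)$ for any finite $p$. Thus, in the homogeneous examples that we have found in the literature, either the whole maximal theorem is true or only the trivial $L^\infty$ bound remains.

The aim of this article is to show that there is no such dichotomy. Intermediate critical exponents, together with a Lorentz endpoint of the kind found by Kosz, occur for the Riemannian distance and volume of a homogeneous manifold. The cause is curvature in the sense of Fourier analysis. Our groups have a two-step nilpotent quotient $H$ of dimension $n$. When a large ball is projected to $H$, almost all of its mass lands near two quadric hypersurfaces. As a result, $\MM$ has the critical exponent of the spherical maximal operator in $\RR^n$, found by Stein \cite{St}, and satisfies the endpoint estimate proved for that operator by Bourgain \cite{Bo}.

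Several ingredients have a history. Distances in Sol-type groups were described by Le Donne, Pallier, and Xie \cite{LPX} and, in higher rank, by Levitin \cite{Le} in terms of paths that visit half-spaces. We use this point of view, but prove the estimates we need directly. Singular maximal operators on two-step groups have been studied extensively (see \cite{MS, RS}). Our treatment of them follows the standard scheme and uses the interpolation argument of \cite{Bo}. The test sets in the proof of Theorem~\ref{T2} are modeled on those of \cite{Fu}. What is new is the construction of Riemannian balls whose mass concentrates on a curved hypersurface, and the resulting two-sided comparison of maximal operators.

Section~\ref{S2} fixes the notation and Section~\ref{S3} contains the statements of the two theorems. The spaces are constructed in Section~\ref{S4} and their balls are analyzed in Section~\ref{S5}. Section~\ref{S6} deals with the singular averages. The theorems are proved in Section~\ref{S7}.

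\section{Preliminaries} \label{S2}

We regard a Riemannian manifold $\XX$ as a metric measure space with its distance and volume, and write $|E|$ for the measure of a set $E$. With $B(x,R)$ denoting the open ball, we put
\[
\MM_\XX f(x) := \sup_{R>0} \frac{1}{|B(x,R)|} \int_{B(x,R)} |f|.
\]
The supremum may be restricted to rational $R$. For $p \in [1,\infty)$ and $q \in [1,\infty]$ the Lorentz space $L^{p,q}(\XX)$ is defined by the quasi-norm
\[
\|f\|_{p,q} := \big\| \lambda \, |\{|f|>\lambda\}|^{1/p} \big\|_{L^q((0,\infty), \, {\rm d}\lambda/\lambda)}.
\]
Following \cite{Ko}, we let $\cc(p,q,r,\XX) \in [0,\infty]$ be the least constant $c$ such that $\|\MM_\XX f\|_{p,r} \leq c \|f\|_{p,q}$ for all $f$.

We use two standard facts (see \cite[Chapter~4]{BS}). In both, $T$ is a supremum of countably many positive averaging operators applied to $|f|$.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} If $p \in (1,\infty)$ and $|\{T\chi_E > \lambda\}| \leq C\lambda^{-p}|E|$ for all $E$ and $\lambda>0$, then $T$ is bounded from $L^{p,1}$ to $L^{p,\infty}$.
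\item \label{F2} If $T$ is bounded from $L^{p_1,1}$ to $L^{p_1,\infty}$ and on $L^\infty$, then it is bounded on $L^{p,q}$ for all $p \in (p_1,\infty)$ and $q \in [1,\infty]$.
\end{enumerate}

A \emph{box} is a set of the form $\prod_i [-b_i,b_i]$. The letters $C$ and $c$ stand for positive constants that may change from line to line. They may depend on the space and on the Lorentz exponents, but not on radii, points, or functions.

\section{Main Results} \label{S3}

\begin{theorem} \label{T1}
Let $n \geq 3$ be an integer and $p_0 = n/(n-1)$. There exists a simply connected solvable Lie group $G$ of dimension $2n+1$, with a cocompact lattice and a left-invariant Riemannian metric, such that the resulting space $\GG$ has the following properties:
\begin{itemize}
\item $\cc(p,q,q,\GG) < \infty$ for all $p \in (p_0,\infty)$ and $q \in [1,\infty]$,
\item $\cc(p_0,1,\infty,\GG) < \infty$,
\item $\cc(p,q,\infty,\GG) = \infty$ if $p=p_0$ and $q \in (1,\infty]$, or if $p \in [1,p_0)$ and $q \in [1,\infty]$.
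\end{itemize}
\end{theorem}

\begin{theorem} \label{T2}
Arbitrarily close to the metric of Theorem~\ref{T1} there are left-invariant Riemannian metrics on the same group $G$ for which the resulting spaces $\GG'$ satisfy $\cc(p,1,\infty,\GG') = \infty$ for every $p \in [1,\infty)$.
\end{theorem}

\begin{remark}
In Theorem~\ref{T1} the operator $\MM_\GG$ is of strong type $(p,p)$, or of weak type $(p,p)$, exactly for $p>p_0$. It is of restricted weak type $(p,p)$ exactly for $p \geq p_0$. In particular, $\GG$ has the property described in \cite[Theorem~2]{Ko} for $r_0=\infty$ and for all $q_0>1$ at once.
\end{remark}

\begin{remark}
All these metrics descend to one closed manifold. Hence, in contrast with Sol, the validity of a maximal inequality on the universal cover depends on the metric, even within the class of left-invariant metrics.
\end{remark}

For $n=3$ the group is a semidirect product of $\RR^4$ and the three-dimensional Heisenberg group, and the critical exponent is $3/2$.

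\section{Construction of the spaces} \label{S4}

From now on $m := n-1 \geq 2$, so that $p_0 = 1+1/m$.

\subsection{The data}
Consider vectors $\alpha_0, \dots, \alpha_{m+1} \in \RR^m$ with sum zero and a skew-symmetric bilinear form $\omega$ on $\RR^m$. Put $\beta_j := \alpha_j + \dots + \alpha_{m+1}$ for $j=1,\dots,m+1$. Thus $\alpha_0=-\beta_1$, $\alpha_{m+1}=\beta_{m+1}$, and $\alpha_j = \beta_j-\beta_{j+1}$ for $1 \leq j \leq m$. We require the following:
\begin{enumerate}[label=(\alph*)]
\item \label{a} $|\beta_j|=1$ for $j=1,\dots,m+1$,
\item \label{b} $\alpha_1,\dots,\alpha_m$ is a basis of $\RR^m$,
\item \label{c} $\la \alpha_i,\alpha_k \ra > 0$ for $1 \leq i,k \leq m$, and $|\alpha_1|+\dots+|\alpha_m|<1$,
\item \label{d} $\omega(\beta_j,\beta_{j+1}) \neq 0$ for $j=1,\dots,m$.
\end{enumerate}
For $m=2$ an example is $\beta_j = (\cos \frac j4, \sin \frac j4)$ with $\omega=\det$. The \emph{reversed data} $\alpha_i' := \alpha_{m+1-i}$, for which $\beta_j' = -\beta_{m+2-j}$, satisfy \ref{a}--\ref{d} as well.

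Let $H := \RR^m \times \RR$ and $G := \RR^{m+2} \times H$, with the products
\begin{align*}
(x,t)(x',t') &:= \big(x+x', \ t+t'+\tfrac12 \omega(x,x')\big), \\
(v,h)(v',h') &:= (v + D_x v', \ hh'), \qquad h=(x,t),
\end{align*}
where $D_x := {\rm diag}(e^{\la \alpha_0,x\ra}, \dots, e^{\la \alpha_{m+1},x \ra})$. Then $G$ is solvable and has dimension $2m+3=2n+1$. The space $\GG$ is $G$ with the left-invariant metric
\begin{equation} \label{metric}
{\rm d}s^2 := \sum_{i=0}^{m+1} e^{-2\la \alpha_i,x\ra} \dd v_i^2 + |{\rm d}x|^2 + \big({\rm d}t - \tfrac12 \omega(x,{\rm d}x)\big)^2 .
\end{equation}
Since $\det D_x=1$, the Riemannian volume is Lebesgue measure, and it is preserved by inversion. We write $B_R$ for the ball of radius $R$ about the identity, so that $B(g,R)=gB_R$.

\begin{lemma} \label{L1}
There are data satisfying \ref{a}--\ref{d} for which $G$ has a cocompact lattice.
\end{lemma}

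\begin{proof}
Distinct points $\beta_1,\dots,\beta_{m+1}$, taken in order on an arc of a great circle of length less than $1$, satisfy \ref{a} and \ref{c}. After a small perturbation within the unit sphere they are affinely independent, which gives \ref{b}.

The matrices $\beta_j \otimes \beta_j$ are then linearly independent. Indeed, some $m$ of the vectors $\beta_j$ form a basis. No two of the $\beta_j$ are parallel, so the remaining vector has at least two nonzero coordinates in that basis. Consequently, the linear map $\Pi \mapsto (\la \Pi\beta_j,\beta_j\ra)_j$ from symmetric matrices to $\RR^{m+1}$ is onto.

Take a totally real number field of degree $m+2$. Its ring of integers embeds as a lattice $\mathcal O \subset \RR^{m+2}$. By Dirichlet's unit theorem, the logarithms of the totally positive units form a lattice $\mathcal L$ in the hyperplane of vectors with coordinate sum zero. The linear map $x \mapsto (\la \alpha_i,x\ra)_i$ takes values in this hyperplane. By an arbitrarily small change of the $\alpha_i$, keeping their sum zero, we can make it send the standard basis into $\mathbb{Q}\mathcal L$. It then sends some lattice $\Lambda \subset \RR^m$ into $\mathcal L$, and so $D_x\mathcal O=\mathcal O$ for $x \in \Lambda$.

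By the surjectivity noted above, there is a symmetric matrix $\Pi$ close to the identity such that $\la \Pi\beta_j,\beta_j\ra=1$ for all the perturbed vectors $\beta_j$. Replace $\alpha_i$ by $\Pi^{1/2}\alpha_i$ and $\Lambda$ by $\Pi^{-1/2}\Lambda$. This restores \ref{a}, while the open conditions \ref{b} and \ref{c} persist.

Finally, \ref{d} holds for an open dense set of forms, so we can choose $\omega$ satisfying \ref{d} and $\omega(\Lambda,\Lambda) \subset 2\ZZ$. Then $\mathcal O \times \Lambda \times \ZZ$ is a discrete cocompact subgroup of $G$.
\end{proof}

We fix such data. For $S \subset \{0,\dots,m+1\}$ put $\alpha_S := \sum_{i \in S}\alpha_i$. For $1 \leq j \leq m+1$ we call the set $\{j,\dots,m+1\}$ \emph{forward} and its complement \emph{backward}. For these sets $\alpha_S$ equals $\beta_j$ and $-\beta_j$, respectively. Reversing the data exchanges the two types. A forward set and a backward set are never nested, because the former contains $m+1$ but not $0$, and the latter contains $0$ but not $m+1$.

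\begin{lemma} \label{L2}
If $S$ is neither forward nor backward, then $|\alpha_S|<1$.
\end{lemma}

\begin{proof}
Passing to the complement changes only the sign of $\alpha_S$, so we may assume that $0 \notin S$. If $m+1 \notin S$, then \ref{c} applies directly. Suppose that $m+1 \in S$. By \ref{a} we have $|\alpha_i|^2 + 2\la \alpha_i,\beta_{i+1}\ra=0$ for $1 \leq i \leq m$. Expanding the square, we get
\[
|\alpha_S|^2 = 1 - 2 \sum_{\substack{1 \leq i<k \leq m \\ i \in S, \ k \notin S}} \la \alpha_i,\alpha_k \ra .
\]
The sum is nonempty because $S$ is not forward, and its terms are positive by \ref{c}.
\end{proof}

\subsection{The quadrics}
By the \emph{area} of a path $\gamma$ in $\RR^m$ starting at $0$ we mean $\frac12 \int \omega(\gamma,\dot\gamma)$. For $\ell \in [0,\infty)^{m+1}$ let $\gamma_\ell$ be the unit speed path with consecutive sides $\ell_1\beta_1, \dots, \ell_{m+1}\beta_{m+1}$. Its endpoint and length are
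\[
x = \sum_j \ell_j\beta_j, \qquad R = \sum_j \ell_j .
\]
By \ref{b} these formulas define a linear automorphism $\ell \mapsto (x,R)$ of $\RR^{m+1}$. We denote its inverse by $\ell(x,R)$. The area of $\gamma_\ell$ is given by the quadratic form
\[
Q(x,R) := \frac12 \sum_{i<j} \ell_i\ell_j \, \omega(\beta_i,\beta_j), \qquad \ell=\ell(x,R).
\]
Let $Q'$ be the corresponding form for the reversed data.

\begin{lemma} \label{L3}
Let $P \in \{Q,Q'\}$, and let $P_{xx}$ be the Hessian of $P$ in the variable $x$. Then the bilinear form $\frac12\omega - P_{xx}$ on $\RR^m$ is nondegenerate, and $\partial_R P$ does not vanish identically.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $Q$. Put $s_i := \ell_1+\dots+\ell_i$, so that $s_{m+1}=R$. We have $\gamma_\ell(s) = \sum_{i=1}^{m+1} \min\{s,s_i\}\,\alpha_i$, which gives
\[
x = \sum_{i=1}^{m+1} s_i\alpha_i, \qquad Q = \frac12 \sum_{1 \leq i<k \leq m+1} (s_is_k - s_i^2) \, \omega(\alpha_i,\alpha_k).
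\]
Hence $Q_{xx}(\alpha_i,\alpha_k) = \frac12\omega(\alpha_i,\alpha_k)$ for $1 \leq i<k \leq m$, and $Q_{xx}(\alpha_i,\alpha_i) = -\omega(\beta_i,\beta_{i+1})$. The matrix of $\frac12\omega-Q_{xx}$ in the basis $\alpha_1,\dots,\alpha_m$ is therefore triangular. Its diagonal entries are nonzero by \ref{d}.

Next, let $(c_j)_j := \ell(0,1)$, so that $\sum_j c_j\beta_j=0$ and $\sum_j c_j=1$. Then
\[
\partial_R Q = \frac12 \sum_j \ell_j \, \omega\Big( \sum_{i<j} c_i\beta_i - \sum_{i>j} c_i\beta_i, \ \beta_j \Big) = \sum_j \ell_j \, \omega\Big( \sum_{i<j} c_i\beta_i, \ \beta_j \Big).
\]
Let $k$ be the first index with $c_k \neq 0$. Then $k \leq m$, and the coefficient of $\ell_{k+1}$ is $c_k\,\omega(\beta_k,\beta_{k+1}) \neq 0$.
\end{proof}

\section{The shape of large balls} \label{S5}

\subsection{Estimate from above}
Let $R \geq 1$. Every point of $B_R$ is the endpoint of a piecewise smooth path $(v(s),x(s),t(s))$, $s \in [0,R]$, which starts at the identity and has speed at most $1$. For such a path put
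\[
u_i := \max_s \, \la \alpha_i,x(s)\ra \geq 0, \qquad i=0,\dots,m+1,
\]
and let $\tau_i$ be a time at which the maximum is attained. Define $S(s) := \{i : \tau_i>s\}$ and $b(s) := \alpha_{S(s)}$. By Lemma~\ref{L2} we have $|b| \leq 1$, and so
\begin{equation} \label{sum}
\sum_i u_i = \int_0^R \la b(s),\dot x(s)\ra \dd s \leq R.
\end{equation}
The \emph{index} of the path is the integer $k$ with $k-1 \leq R-\sum_i u_i<k$. Note that $1 \leq k \leq 2R$.

\begin{lemma} \label{L4}
For $R \geq 1$, $k \geq 1$, and $x \in \RR^m$ there is a finite family $\mathcal F(x,R,k)$ of boxes in $\RR^{m+2}$ such that
\begin{equation} \label{boxes}
\sum_{V \in \mathcal F(x,R,k)} |V| \leq C k^C e^{R-k} R^{(m-1)/2}
\end{equation}
and the following holds. If $(v,x,t)$ is the endpoint of a path of index $k$, then $|x| \leq R$, the point $v$ lies in a box from $\mathcal F(x,R,k)$, and
\begin{equation} \label{near}
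|t-P(x,R)| \leq CkR^{3/2} \quad \text{for some } P \in \{Q,Q'\}.
\end{equation}
\end{lemma}

\begin{proof}
The bound $|x| \leq R$ is clear. Both $b$ and $\dot x$ have norm at most $1$, so
\[
|b-\dot x|^2 \leq 2(1-\la b,\dot x\ra) \qquad \text{and} \qquad 1-|b| \leq 1-\la b,\dot x\ra .
\]
By \eqref{sum} and Lemma~\ref{L2} it follows that
\begin{equation} \label{stab}
\int_0^R |b-\dot x|^2 \leq 2k, \qquad |\{s \in [0,R] : |b(s)|<1\}| \leq Ck .
\end{equation}

First we estimate $v$. Fix $i$ and $\tau \in [0,R]$, and put $a(\tau) := u_i-\la \alpha_i,x(\tau)\ra \geq 0$. Let $\tilde b$ be defined like $b$, but with $\tau$ in place of $\tau_i$. The same argument gives $\int |\tilde b-\dot x|^2 \leq 2(k+a(\tau))$. Since $b-\tilde b=\pm\alpha_i$ between $\tau$ and $\tau_i$, we obtain $|\tau-\tau_i| \, |\alpha_i|^2 \leq 8(k+a(\tau))$. By \eqref{metric} we have $|\dot v_i| \leq e^{\la \alpha_i,x(s)\ra}$. Therefore
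\begin{equation} \label{vi}
|v_i| \leq e^{u_i} \int_0^R e^{-a(\tau)} \dd\tau \leq Cke^{u_i}.
\end{equation}

Next we locate the path $x(\cdot)$. The sets $S(s)$ decrease with $s$, so forward and backward sets cannot both occur among them. We assume that no backward set occurs. The other case is treated in the same way with the reversed data, and it leads to $Q'$.

Let $\ell_j$ be the length of the interval on which $S(s)=\{j,\dots,m+1\}$. These intervals, some of which may be empty, appear in the order of increasing $j$. By \eqref{stab} they cover $[0,R]$ up to a set of measure $Ck$. Let $\gamma$ be the path $\gamma_\ell$, kept at its endpoint until time $R$. Then $b=\dot\gamma$ outside a set of measure $Ck$. Using \eqref{stab}, the Cauchy--Schwarz inequality, and $k \leq 2R$, we get
\begin{equation} \label{close}
\sup_s |x(s)-\gamma(s)| \leq \int_0^R |\dot x-\dot\gamma| \leq C\sqrt{kR}.
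\end{equation}
In particular, $|\ell-\ell(x,R)| \leq C\sqrt{kR}$.

By \eqref{metric}, the coordinate $t$ differs from the area of $x(\cdot)$ by at most $R$. By \eqref{close}, the areas of $x(\cdot)$ and $\gamma$ differ by at most $CR\sqrt{kR}$. The same bound holds for the difference between the area of $\gamma$ and $Q(x,R)$. This proves \eqref{near}.

It remains to count the possible values of $u$. The function
\[
U_i(\ell) := \max_{0 \leq j \leq m+1} \la \alpha_i, \ell_1\beta_1+\dots+\ell_j\beta_j\ra
\]
is Lipschitz on $\RR^{m+1}$, so \eqref{close} yields $|u_i-U_i(\ell(x,R))| \leq C\sqrt{kR}$. The two extreme coordinates are known more precisely. If $s<\tau_0$ or $s \geq \tau_{m+1}$, then $S(s)$ is not forward. Hence $\tau_0 \leq Ck$ and $R-\tau_{m+1} \leq Ck$, which gives
\[
0 \leq u_0 \leq Ck, \qquad |u_{m+1}-\la \alpha_{m+1},x\ra| \leq Ck .
\]
Thus, for given $x$, $R$, and $k$, there are at most $Ck$ possibilities for each of $\lceil u_0 \rceil$ and $\lceil u_{m+1}\rceil$, and at most $C\sqrt{kR}$ for each of $\lceil u_1\rceil, \dots, \lceil u_{m-1}\rceil$. Once these are chosen, the definition of the index leaves at most $C$ possibilities for $\lceil u_m \rceil$. By \eqref{vi}, each choice confines $v$ to a box of volume at most $Ck^{m+2}e^{R-k}$. These boxes, together with those for the reversed data, satisfy \eqref{boxes}.
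\end{proof}

\subsection{Estimate from below}
The set
\[
\Omega := \Big\{x \in \RR^m : \ell_j(x,1) > \tfrac{1}{2(m+1)} \text{ for all } j\Big\}
\]
is nonempty, open, and bounded. Put
\[
\Sigma_R := \{(x,t) \in H : x \in R\,\Omega, \ |t-Q(x,R)| \leq R^{3/2}\},
\]
so that $|\Sigma_R| = 2|\Omega|R^{m+3/2}$.

\begin{lemma} \label{L5}
There is a constant $C_0$ such that for all large $R$ and all $h \in \Sigma_R$,
\[
|\{v \in \RR^{m+2} : (v,h) \in B_{R+C_0}\}| \geq c\,e^R R^{(m-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $h=(x,t)$ and $\ell=\ell(x,R)$. Denote the vertices of $\gamma_\ell$ by $x_0=0, x_1, \dots, x_{m+1}=x$. For arbitrary points $y_0,\dots,y_{m+1}$, summation by parts gives
\begin{equation} \label{parts}
\sum_{i=0}^{m+1} \la \alpha_i,y_i\ra = \sum_{j=1}^{m+1} \la \beta_j, y_j-y_{j-1}\ra .
\end{equation}
In particular, $\sum_i \la \alpha_i,x_i\ra=R$. Consider the vectors $w \in \ZZ^{m+2}$ with
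\[
w_0=w_{m+1}=0, \qquad \sum_i w_i=0, \qquad |w_i| \leq \sqrt R .
\]
There are at least $cR^{(m-1)/2}$ of them. For each one put
\[
y_i := x_i + w_i\alpha_i/|\alpha_i|^2, \qquad u_i := \la \alpha_i,y_i\ra = \la \alpha_i,x_i\ra+w_i .
\]
Then $y_0=0$, $y_{m+1}=x$, and $\sum_i u_i=R$.

The polygonal path through $y_0,\dots,y_{m+1}$ has area $\frac12\sum_j \omega(y_{j-1},y_j)$, which differs from $Q(x,R)$ by at most $CR^{3/2}$. Inserting the vertex $\frac12 y_1+\theta\beta_2$ between $y_0$ and $y_1$ changes the area by $\frac12\theta\,\omega(\beta_2,y_1)$. By \ref{d} we have $|\omega(\beta_2,y_1)| \geq cR$ for large $R$. We can therefore choose $\theta$ with $|\theta| \leq C\sqrt R$ so that the area is exactly $t$.

Each side $z$ of the resulting path has the form $\lambda\beta_j+\zeta$, where $\lambda \geq cR$ and $|\zeta| \leq C\sqrt R$, and where $j=1$ for the first two sides. Hence $|z| \leq \la \beta_j,z\ra+C$. By \eqref{parts} the total length is at most $R+C$.

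Lift this path to $G$ by keeping $v$ constant and solving $\dot t=\frac12\omega(x,\dot x)$. The lift has the same length and ends above $h$. At the vertex $y_i$ we can stop and change $v_i$ by any amount not exceeding $e^{u_i}$, at a cost of at most $1$ in length. Thus, for a suitable $C_0$, we have $(v,h) \in B_{R+C_0}$ whenever $v \in \prod_i (e^{u_i-1},e^{u_i}]$. These sets have volume $ce^R$, and they are disjoint for different $w$.
\end{proof}

\subsection{Reduction to singular averages}
For $P \in \{Q,Q'\}$ and a Borel function $F$ on $H$ define
\[
\SSS_P F(h) := \sup_{R>0} \frac{1}{R^m} \int_{|x| \leq R} \big|F\big(h \cdot (x,P(x,R))\big)\big| \dd x,
\]
where $R$ runs over the rationals. On functions of $(v,h) \in G$ we let $\SSS_P$ act in the variable $h$. Let $M_t$ be the one-dimensional centered maximal operator in the variable $t$. Let $M_v$ be the composition of the one-dimensional centered maximal operators in $v_0,\dots,v_{m+1}$.

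\begin{proposition} \label{P1}
Put $\kappa := 3m/2+1$. For $R \geq 1$ we have
\begin{equation} \label{vol}
c\,R^\kappa e^R \leq |B_R| \leq C R^\kappa e^R .
\end{equation}
Moreover, for rational $R \geq 1$, Borel $f \geq 0$, and $g \in G$,
\begin{equation} \label{dom}
\frac{1}{|B_R|} \int_{gB_R} f \leq C \, (\SSS_Q+\SSS_{Q'})(M_tM_vf)(g).
\end{equation}
\end{proposition}

\begin{proof}
Note that $\kappa=(m-1)/2+m+3/2$. The lower bound in \eqref{vol} follows from Lemma~\ref{L5}. The upper bound follows from Lemma~\ref{L4} by Fubini's theorem and summation over $k$.

Write $g=(v^*,h^*)$ with $h^*=(x^*,t^*)$. Since $D_{x^*}$ maps boxes to boxes, for every box $V$ and every $h \in H$ we have
\[
\int_V f(g\cdot(v,h)) \dd v = \int_V f(v^*+D_{x^*}v, \, h^*h) \dd v \leq |V| \, M_vf(v^*,h^*h).
\]
By Lemma~\ref{L4}, the integral $\int_{gB_R} f$ is at most $Ce^RR^{(m-1)/2}$ times
\[
\sum_{k \geq 1} k^Ce^{-k} \sum_{P} \int_{|x| \leq R} \int_{|t-P(x,R)| \leq CkR^{3/2}} M_vf\big(v^*,h^*\cdot(x,t)\big) \dd t \dd x .
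\]
The inner integral does not exceed $CkR^{3/2} \, M_tM_vf\big(v^*,h^*\cdot(x,P(x,R))\big)$. Summing over $k$ and dividing by $|B_R|$, we obtain \eqref{dom}.
\end{proof}

\section{Singular averages} \label{S6}

\begin{proposition} \label{P2}
Let $P \in \{Q,Q'\}$. For every Borel set $E \subset H$ and every $\lambda>0$,
\[
|\{\SSS_P\chi_E>\lambda\}| \leq C\lambda^{-p_0}|E| .
\]
\end{proposition}

\begin{proof}
Fix $\psi \in C_c^\infty(\RR^m)$ with $\psi \geq 0$ and $\psi=1$ on the unit ball. It suffices to estimate $\sup_R A_R\chi_E$, where
\[
A_RF(h) := \frac{1}{R^m} \int F\big(h\cdot(x,P(x,R))\big) \, \psi(x/R) \dd x .
\]
Take an even function $\phi \in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$, and put $\phi_j(\xi) := \phi(2^{-j}\xi)-\phi(2^{1-j}\xi)$. Here $\xi$ is the Fourier variable dual to $t$. Let $A_R^{\leq J}$ and $A_R^j$ be the compositions of $A_R$ with the multipliers $\phi(2^{-J}R^2\xi)$ and $\phi_j(R^2\xi)$, respectively. For every integer $J \geq 0$ we have $A_R=A_R^{\leq J}+\sum_{j>J}A_R^j$ on $L^2(H)$.

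We begin with the low frequencies. We can write $A_R^{\leq J}F(h)=\int_H F(hh')K(h')\dd h'$. Since $|P(x,R)| \leq CR^2$ on the support of $\psi(x/R)$, the kernel satisfies
\[
|K(x,t)| \leq C\,2^J R^{-m-2} \, \chi_{\{|x| \leq CR\}} \, (1+|t|/R^2)^{-m-2}.
\]
Therefore $\sup_R|A_R^{\leq J}F|$ is bounded by $C2^J$ times the maximal function of $F$ over the sets $h\cdot\{|x| \leq \rho, \ |t| \leq \rho^2\}$, $\rho>0$. These sets are comparable to the balls of a doubling quasi-metric on $H$. Hence
\begin{equation} \label{low}
\big|\big\{\sup_R |A_R^{\leq J}F|>\lambda\big\}\big| \leq C\,2^J\lambda^{-1}\|F\|_1 .
\end{equation}

For $j \geq 1$ we claim that
\begin{equation} \label{high}
\big\| \sup_R |A_R^jF| \big\|_2 \leq C\,2^{-j(m-1)/2}\|F\|_2 .
\end{equation}
By density we may assume that $F$ is a Schwartz function. After a Fourier transform in $t$, the operator $A_R$ acts for each $\xi$ on $L^2(\RR^m)$, with the kernel
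\[
R^{-m} \, \psi\big((z-y)/R\big) \exp\Big( i\xi\big(P(z-y,R)+\tfrac12\omega(y,z)\big)\Big).
\]
Up to terms depending on only one of $y$ and $z$, the phase equals $\xi\,(\frac12\omega-P_{xx})(y,z)$. This form is nondegenerate by Lemma~\ref{L3}. By Plancherel's theorem, the exponential alone is the kernel of an operator of norm $C|\xi|^{-m/2}$. Writing $\psi$ as a Fourier integral, we see that the factor $\psi((z-y)/R)$ multiplies the norm by at most $C\|\widehat\psi\|_1$. Thus at frequency $\xi$ the operator $A_R^j$ has norm at most $C2^{-jm/2}$, and it vanishes unless $2^{j-1} \leq R^2|\xi| \leq 2^{j+1}$.

Applying $R\partial_R$ produces three operators of the same form. In the first, $\psi(x)$ is replaced by $-m\psi(x)-\la x,\nabla\psi(x)\ra$. In the second, it is replaced by $i\xi R^2(\partial_RP)(x,1)\psi(x)$. In the third, $\phi_j(R^2\xi)$ is replaced by the uniformly bounded function $2R^2\xi\,\phi_j'(R^2\xi)$. So at frequency $\xi$ the operator $R\partial_RA_R^j$ has norm at most $C2^{j-jm/2}$.

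For a fixed $\xi$, the relevant radii form an interval of bounded measure with respect to ${\rm d}R/R$. Consequently,
\[
\int_0^\infty \|A_R^jF\|_2^2 \frac{{\rm d}R}{R} \leq C2^{-jm}\|F\|_2^2, \qquad \int_0^\infty \|R\partial_RA_R^jF\|_2^2 \frac{{\rm d}R}{R} \leq C2^{2j-jm}\|F\|_2^2 .
\]
Since $A_R^jF(h) \to 0$ as $R \to \infty$, we have
\[
\sup_R|A_R^jF|^2 \leq 2\int_0^\infty |A_R^jF| \, |R\partial_RA_R^jF| \, \frac{{\rm d}R}{R},
\]
and \eqref{high} follows from the Cauchy--Schwarz inequality.

Now let $|E|<\infty$. As $m \geq 2$, the bounds \eqref{high} can be summed over $j>J$. Together with \eqref{low} and Chebyshev's inequality this gives
\[
|\{\SSS_P\chi_E>\lambda\}| \leq C\big(2^J\lambda^{-1}+2^{-J(m-1)}\lambda^{-2}\big)|E| .
\]
The set on the left is empty for $\lambda>C$. For the remaining $\lambda$ we choose $J \geq 0$ with $2^{Jm}$ comparable to $1/\lambda$. Both terms are then comparable to $\lambda^{-1-1/m}=\lambda^{-p_0}$.
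\end{proof}

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}} \label{S7}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\GG$ be the space from Section~\ref{S4}. It has a cocompact lattice by Lemma~\ref{L1}.

\smallskip\noindent\textbf{Step 1: the positive statements.} For $R<1$ we have $|B_{3R}| \leq C|B_R|$. By the Vitali covering lemma, the part of $\MM_\GG$ with $R<1$ is of weak type $(1,1)$. By \ref{F2} it is bounded on $L^{p,q}(\GG)$ for all $p \in (1,\infty)$ and $q \in [1,\infty]$. The same boundedness holds for $M_t$ and $M_v$.

Applying Proposition~\ref{P2} to the sections of a set $E \subset G$ and integrating in $v$, we get the same inequality on $G$. By \ref{F1}, the operators $\SSS_Q$ and $\SSS_{Q'}$ are bounded from $L^{p_0,1}(\GG)$ to $L^{p_0,\infty}(\GG)$. By \ref{F2}, they are bounded on $L^{p,q}(\GG)$ for $p>p_0$. The first two assertions of the theorem now follow from \eqref{dom}.

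\smallskip\noindent\textbf{Step 2: the negative statement.} By Lemma~\ref{L3}, $\partial_RQ$ is a nonzero linear form. Choose a closed Euclidean ball $W$ in the open set $\{(x,R) : 1<R<2, \ x \in R\,\Omega\}$ such that $\partial_RQ \neq 0$ at its center. By the inverse function theorem, the compact set
\[
Z := \{(x,Q(x,R)) : (x,R) \in W\} \subset H
\]
has positive measure.

For a positive integer $J$ define
\[
F := \sum_{j=1}^J 2^{jm} \chi_{\{|x| \leq 2^{-j}, \ |t| \leq 2^{-j}\}} .
\]
The dilations $\delta_\rho(x,t) := (\rho x,\rho^2t)$ are automorphisms of $H$. We take $\rho \geq 36\cdot4^J$ large, then $L$ large in terms of $\rho$, and put
\[
f(v,h) := F(\delta_\rho^{-1}h) \, \chi_{\{|v|_\infty \leq 2L\}}, \qquad \Theta := (L\rho)^{m+2}.
\]
The $j$th term of $f$ is supported on a set of measure $C\Theta\,2^{-j(m+1)}$. Hence
\begin{equation} \label{norm}
\|f\|_{p,q} \leq C\,\Theta^{1/p} \, \big\| \big(2^{j(m-(m+1)/p)}\big)_{j=1}^J \big\|_{\ell^q}.
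\end{equation}

Let $(x^*,R) \in W$ and $z := (x^*,Q(x^*,R))$. Consider $g := (v^*,\delta_\rho(z^{-1}))$ with $|v^*|_\infty \leq L$. If $L$ is large enough, then $|v|_\infty \leq 2L$ on $gB_{\rho R+C_0}$ for all such $g$. Lemma~\ref{L5} and \eqref{vol} give
\begin{equation} \label{below}
\MM_\GG f(g) \geq \frac{c}{|\Sigma_{\rho R}|} \int_{\Sigma_{\rho R}} F(z^{-1}\delta_\rho^{-1}h) \dd h = \frac{c}{|\Sigma|} \int_\Sigma F(z^{-1}h) \dd h,
\end{equation}
where $\Sigma := \{(x,t) : x \in R\,\Omega, \ |t-Q(x,R)| \leq R^{3/2}\rho^{-1/2}\}$.

Let $\eta \in (0,1)$ be a small constant depending only on $W$ and the data, such that $|x-x^*| \leq \eta$ implies $x \in R\,\Omega$. Suppose that $1 \leq j \leq J$, $(x,t) \in \Sigma$, and $|x-x^*| \leq \eta2^{-j}$. Then
\[
z^{-1}(x,t) = \big(x-x^*, \ t-Q(x^*,R)-\tfrac12\omega(x^*,x-x^*)\big).
\]
The last coordinate is at most $3\rho^{-1/2}+C\eta2^{-j} \leq 2^{-j}$ in absolute value, provided that $\eta$ is small enough. Such points fill a proportion at least $c2^{-jm}$ of $\Sigma$. Thus each of the $J$ terms of $F$ contributes at least $c$ to the right side of \eqref{below}.

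We conclude that $\MM_\GG f \geq cJ$ on a set of measure $c\,\Theta$, and so $\|\MM_\GG f\|_{p,\infty} \geq cJ\,\Theta^{1/p}$. By \eqref{norm},
\[
\cc(p_0,q,\infty,\GG) \geq cJ^{1-1/q}, \qquad \cc(p,q,\infty,\GG) \geq cJ \quad \text{for } p<p_0 .
\]
Letting $J \to \infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\epsilon>0$ and let $\GG'$ be $G$ with the left-invariant metric
\[
{\rm d}s^2+\epsilon\big(|{\rm d}x|^2-\la \beta_1,{\rm d}x\ra^2\big).
\]
Its volume is a constant multiple of Lebesgue measure, and we may use the latter. Denote its balls about the identity by $B_R'$. The constants below may depend on $\epsilon$.

For large $R$ we have $|B_R'| \geq ce^R$. To see this, change $v_0$ by at most $1$, and then move to $x=(R-C)\beta_1$. There, change each $v_i$, $i \geq 1$, by at most $e^{\la \alpha_i,x\ra}$, and finally move within a fixed neighborhood in $H$. The points reached fill a set of measure at least $ce^R$, because $\sum_{i \geq 1}\la \alpha_i,x\ra=R-C$.

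A path of speed at most $1$ in $\GG'$ has speed at most $1$ in $\GG$. So it has an index $k$, and Lemma~\ref{L4} applies to it. Among the unit vectors of $\RR^m$, only $\pm\beta_1$ have norm at most $1$ in the new metric. By compactness and Lemma~\ref{L2}, it follows that $\la b,\dot x\ra \leq 1-c$ whenever $b \neq \pm\beta_1$. By \eqref{sum}, $b=\pm\beta_1$ outside a set of measure $Ck$. The sign is constant, since forward and backward sets do not both occur. Using \eqref{sum} again, we see that the endpoint satisfies $|\la \beta_1,x\ra| \geq R-Ck$.

Lemma~\ref{L4} and Fubini's theorem now show that, for $K \geq 1$,
\[
|\{(v,x,t) \in B_R' : |\la \beta_1,x\ra|<R-CK\}| \leq CR^\kappa e^R \sum_{k>K} k^Ce^{-k}.
\]
If $K$ is a large multiple of $\log R$, then this is at most $|B_R'|/2$. Inversion preserves $B_R'$ and the measure, and it changes the sign of $x$. Hence, for some $C_1$ and all large $R$, at least a quarter of $B_R'$ satisfies
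\[
R-C_1\log R \leq \la \beta_1,x\ra \leq R .
\]

For large $\rho$, and $L$ large in terms of $\rho$, put
\begin{align*}
Y &:= \{|v|_\infty \leq L, \ |x| \leq \rho, \ |t| \leq \rho^2, \ \la \beta_1,x\ra \leq -\rho/2\}, \\
E &:= \{|v|_\infty \leq 2L, \ |x| \leq 2\rho, \ |t| \leq C\rho^2, \ -C_1\log\rho \leq \la \beta_1,x\ra \leq 0\}.
\end{align*}
If $g=(v,x,t) \in Y$ and $R=-\la \beta_1,x\ra$, then at least a quarter of $gB_R'$ lies in $E$. Thus $\MM_{\GG'}\chi_E \geq 1/4$ on $Y$. Since $|Y|/|E| \geq c\rho/\log\rho$ tends to infinity, we get $\cc(p,1,\infty,\GG')=\infty$ for every finite $p$.
\end{proof}

Two questions are left open by these arguments. We have not decided whether $\cc(p_0,1,r,\GG)$ is finite for some $r<\infty$. We also do not know the full set of critical exponents of homogeneous Riemannian manifolds. The construction above produces the numbers $n/(n-1)$ with $n \geq 3$, and it would be interesting to know whether a finite exponent greater than $2$, or an irrational one, can occur.

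\end{document}
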